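\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\Nel}{\mathrm{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
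\newtheorem{conds}[thm]{Conditions}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Regularity of Bound States by Yosida Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faupin, M{\o}ller and Skibsted proved that, in singular Mourre theory, control of $k+1$ commutators places a bound state in the domain of the $k$th power of the conjugate operator $A$. We give a short proof in which the only function of $A$ that occurs is its resolvent. The proof does not need $A$ to be self-adjoint. It therefore gives their theorem on the confined massless Nelson and Pauli-Fierz models, including its locally uniform bounds, directly in the physical Hilbert space.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main results of Faupin, M{\o}ller and Skibsted \cite{FMS1} on the regularity of bound states with respect to a conjugate operator. These results come in an abstract form, \cite[Theorems~2.5, 2.7 and~2.10]{FMS1}, and in a concrete form for massless quantum field models at arbitrary coupling, \cite[Theorems~1.1 and~5.2]{FMS1}. We prove all five statements under the original hypotheses or weaker ones, and we use no result of \cite{FMS1}. For the models we start from the Mourre estimate and the a priori number bound of Georgescu, G\'erard and M{\o}ller \cite{GGM2}, which are also the inputs of the original proof.

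The abstract theorems are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:prelim} and~\ref{sec:proof}. Section~\ref{sec:PF} treats Pauli-Fierz models. We first state the result for the principal example.

\subsection{The Nelson Model}\label{subsec:Nelson}

On $\cK=L^2(\R^{3P})$ let
\[
K=-\sum_{i=1}^P\frac{1}{2\mu_i}\Delta_i+\sum_{i<j}V_{ij}(x_i-x_j)+V_{\rm ext}(x),\qquad \mu_i>0 .
\]
We assume that each $V_{ij}$ is $\Delta$-bounded with relative bound zero, and that $V_{\rm ext}\in L^2_{\rm loc}$ obeys $V_{\rm ext}\geq c|x|^{2\alpha}-C$ with $c>0$ and $\alpha>2$. Writing $k=\omega\theta$, we identify the one-boson space $L^2(\R^3)$ with $\gh=L^2(\R_+,\rd\omega)\otimes L^2(S^2)$. A radial coupling function $\rho$ then becomes $\tilde\rho(\omega)=\omega\rho(\omega\theta)$. The Hamiltonian on $\cK\otimes\Gamma(\gh)$ is
\[
H^\Nel_\rho=K+\dG(\omega)+\phi(v_\rho),\qquad
v_\rho(\omega,\theta)=\tilde\rho(\omega)\sum_{i=1}^P\e^{-\ri\omega\theta\cdot x_i},
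\]
where $\phi(v)=(a^*(v)+a(v))/\sqrt2$. Identity factors in tensor products are suppressed, and $\cN=\dG(1)$ is the number operator.

Fix an infrared weight $d\in C^\infty((0,\infty))$ with $d=1$ on $[1,\infty)$ and $d(0+)=\infty$, such that $-Cd/\omega\leq d'<0$ and $d\leq C\omega^{-1/2}$ on $(0,1)$. Couplings are measured by
\[
\|\rho\|_\Nel^2=\int_0^\infty\Big\{(\omega^4+d^2\omega^{-3})|\tilde\rho|^2+(1+\omega^{-1})d^2|\tilde\rho'|^2+|\tilde\rho''|^2\Big\}\rd\omega .
\]
Let $0\leq\chi\leq1$ be smooth, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $0<\delta\leq\frac12$ put
\begin{equation}\label{eq:adelta}
m_\delta(\omega)=\chi(\tfrac\omega\delta)d(\delta)+\big(1-\chi(\tfrac\omega\delta)\big)d(\omega),\qquad
a_\delta=\ri m_\delta\partial_\omega+\tfrac\ri2m_\delta',
\end{equation}
with $\cD(a_\delta)=H^1_0(\R_+)\otimes L^2(S^2)$. The conjugate operator of \cite{GGM2} is $A_\delta=\dG(a_\delta)$. It generates a semigroup of isometries and is not self-adjoint.

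\begin{thm}[{\cite[Theorem~1.1]{FMS1}}]\label{thm:Nelson}
Let $\|\rho_0\|_\Nel<\infty$ and $E_0\in\R$. For every sufficiently small $\delta>0$ there are $r,C>0$ with the following property. If $\|\rho-\rho_0\|_\Nel\leq r$ and $H^\Nel_\rho\psi=E\psi$ with $E\leq E_0$, then $\psi$ belongs to the domains of $\cN^{1/2}A_\delta$, $A_\delta\cN^{1/2}$ and $\cN$, and
\begin{equation}\label{eq:mainbound}
\|\cN^{1/2}A_\delta\psi\|+\|A_\delta\cN^{1/2}\psi\|+\|\cN\psi\|\leq C\|\psi\| .
\end{equation}
\end{thm}

\subsection{Regularizing the Conjugate Operator}

The strategy behind such theorems goes back to Froese and Herbst \cite{FH}. Formally, the expectation of $\ri[H,A^{2k+1}]$ in a bound state $\psi$ vanishes. Its leading part is $(2k+1)\la A^k\psi,H'A^k\psi\ra$, where $H'=\ri[H,A]$, and the Mourre estimate makes this part positive. The difficulty is to regularize $A$ without losing the positivity and without spending extra commutators.

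In regular Mourre theory, where $H$ controls $H'$, abstract results were obtained by Cattaneo \cite{Ca} and by Cattaneo, Graf and Hunziker \cite{CGH}. The optimal number $k+1$ of commutators was reached in \cite{FMS1}. That paper also covers the singular theory of \cite{Sk,MS,GGM1}, where $H'$ is controlled by a separate operator $N$. M{\o}ller and Westrich \cite{MW} gave a shorter version of the argument for the regular case. Both \cite{FMS1} and \cite{MW} replace $A$ by a bounded real function of $A$ and expand commutators by almost analytic extensions. This requires $A$ to be self-adjoint. For that reason Theorem~\ref{thm:Nelson} is proved in \cite{FMS1} by adding bosons of negative energy, which produces a Hamiltonian that is not semibounded and that needs its own Mourre estimate and domain analysis.

We keep the strategy, but replace $\ri A$ by its Yosida approximation
\begin{equation}\label{eq:JY}
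Y=Y_\epsilon=\ri AJ=\epsilon^{-1}(J-1),\qquad J=J_\epsilon=(1-\ri\epsilon A)^{-1},\qquad\epsilon>0 .
\end{equation}
The commutator $[H,Y]=JH'J$ is exact and has a factor $J$ on the left. If $H\psi=\lambda\psi$, it follows that $(H-\lambda)Y^k\psi$ lies in the range of $J$. This is what is needed to apply the virial identity to $Y^k\psi$ itself. The outcome is the sum of the expectations of $H'$ in $Y^k\psi$ and in $JY^k\psi$, with weights $1$ and $2k$. Only the symmetry of $A$ is used.

Several ingredients are borrowed. The operator $Y$ is the regularization in Mourre's proof of the virial theorem \cite{Mo}, and \cite{FMS1} uses it for the middle factor of $A^{2k+1}$. A two-term identity of the same shape as ours, for a different regularization, is \cite[Proposition~4.2]{FMS1}. Generators of isometric semigroups serve as conjugate operators in \cite{HuSp,GGM1}, and our Conditions~\ref{cond:main} are close to those of \cite{GGM1,FMS2}. Lemma~\ref{lem:energy} is an instance of the functional calculus for groups on Hilbert space of Boyadzhiev and deLaubenfels \cite{BdL}; we include the short proof.

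\section{Assumptions and Abstract Results}\label{sec:results}

Let $H$ and $N\geq1$ be self-adjoint operators on a Hilbert space $\cH$. Put
\[
\cG=\cD(N^{1/2}),\qquad\|u\|_\pm=\|N^{\pm1/2}u\|,\qquad\cD=\cD(H)\cap\cG,
\]
and let $\cG^*$ be the completion of $\cH$ in $\|\cdot\|_-$. Let $W_t=\e^{\ri tA}$, $t\geq0$, be a strongly continuous semigroup of isometries. Its generator $A$ is closed and symmetric, and we define $J$ and $Y$ by \eqref{eq:JY}. Fix $k_0\in\N$ and $\lambda\in\R$, and write $L=H-\lambda$.

\begin{conds}\label{cond:main}\leavevmode
\begin{enumerate}[\quad(1)]
\item The operators $\e^{\pm\ri tH}$, $W_t$ and $W_t^*$, $t\geq0$, preserve $\cG$, and their norms on $\cG$ are at most $C\e^{ct}$.
\item There are $H^{(1)},\dots,H^{(k_0+1)}\in\cB(\cG,\cG^*)$, with $H':=H^{(1)}$ symmetric, such that for small $\epsilon$
\begin{align}
[H,J]&=\epsilon JH'J&&\text{as forms on }\cD,\label{eq:comm0}\\
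[H^{(j)},J]&=\epsilon JH^{(j+1)}J&&\text{as forms on }\cG,\quad1\leq j\leq k_0.\label{eq:commj}
\end{align}
\end{enumerate}
\end{conds}

The products in (2) make sense by (1); see Subsection~\ref{subsec:virial}.

\begin{cond}\label{cond:mourre}
There are constants $c_0>0$ and $C_1,\dots,C_4\in\R$, a compact self-adjoint $K_0$, and $f\in C_c^\infty(\R;[0,1])$ equal to $1$ near $\lambda$, such that, with $f^\perp=1-f$,
\begin{align}
N&\leq C_1H+C_2H'+C_3,\label{eq:Nbound}\\
H'&\geq c_0-C_4f^\perp(H)^2\la H\ra-K_0\label{eq:Mourre}
\end{align}
as forms on $\cD$.
\end{cond}

\begin{thm}\label{thm:main}
Suppose Conditions~\ref{cond:main} and~\ref{cond:mourre}. If $\psi\in\cG$ and $H\psi=\lambda\psi$, then $\psi\in\cD(A^{k_0})$. Moreover $A^k\psi\in\cG$ and $\|A^k\psi\|_+\leq C\|\psi\|$ for $0\leq k\leq k_0$.
\end{thm}

We next recall the commutator hypotheses of \cite[Conditions~2.1 and~2.6]{FMS1}. For self-adjoint $T$, the notation $N\in C^1(T)$ means that $[N^{-1},T]$ is bounded. In that case $\cD(N)\cap\cD(T)$ is dense in $\cD(N)$, the form $[N,T]$ extends to a bounded form $[N,T]^0$ on $\cD(N)$, and $(N+t)^{-1}$ preserves $\cD(T)$, with
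\begin{equation}\label{eq:C1}
[T,(N+t)^{-1}]=(N+t)^{-1}[N,T]^0(N+t)^{-1},\qquad t\geq0 .
\end{equation}
See \cite[Section~6.2]{ABG}.

\begin{conds}\label{cond:FMS}
The operator $A$ is self-adjoint, $H'=H^{(1)}$ is a symmetric operator with domain $\cD(N)$, and the following hold.
\begin{enumerate}[\quad(1)]
\item $N\in C^1(A)$ and $[N,A]^0\in\cB(\cD(N),\cH)$.
\item $N\in C^1(H)$, and $N^{\kappa-1/2}[N,H]^0N^{\kappa-1/2}$ is bounded for some $0<\kappa\leq\frac12$.
\item $\ri[H,(A-z)^{-1}]=-(A-z)^{-1}H'(A-z)^{-1}$ as forms on $\cD$, for large $|\Im z|$.
\item For $1\leq j\leq k_0$, the form $\ri[H^{(j)},A]$ on $\cD(A)\cap\cD(N)$ extends to an operator $H^{(j+1)}$, which lies in $\cB(\cD(N),\cH)$ if $j<k_0$ and in $\cB(\cG,\cG^*)$ if $j=k_0$.
\end{enumerate}
\end{conds}

\begin{thm}\label{thm:FMS}
Suppose Conditions~\ref{cond:FMS}.
\begin{enumerate}[\quad\normalfont(1)]
\item Conditions~\ref{cond:main} hold.
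\item If Condition~\ref{cond:mourre} holds as well, then every $\psi\in\cG$ with $H\psi=\lambda\psi$ satisfies $\psi\in\cD(N)$ and $N^{1/2}\psi\in\cD(A)$.
\end{enumerate}
\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}[1)]
\item Theorem~\ref{thm:main} and Theorem~\ref{thm:FMS}~(1) together give \cite[Theorems~2.5 and~2.7]{FMS1}. The number of commutators cannot be lowered, by \cite[Example~1.4]{FMS1}.
\item Theorem~\ref{thm:FMS}~(2) adds the remaining assertions of \cite[Theorem~2.10]{FMS1}, without the hypothesis on $[N,[N,A]]$ made there. Theorem~\ref{thm:FMS} is not needed for Theorem~\ref{thm:Nelson}.
\item We do not revisit the further results of \cite{FMS1}, on longer mixed products of $A$ and $N^{1/2}$, on the Pauli-Fierz transformation, and on AC-Stark systems.
\end{enumerate}
\end{remarks}

\section{Preliminaries}\label{sec:prelim}

Conditions~\ref{cond:main} are in force throughout this section.

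\subsection{A Virial Identity}\label{subsec:virial}

The four semigroups in Condition~\ref{cond:main}~(1) are weakly, and hence strongly, continuous on $\cG$. By duality they extend to strongly continuous semigroups on $\cG^*$ with the same bounds. Since
\begin{equation}\label{eq:Laplace}
J=\epsilon^{-1}\int_0^\infty\e^{-t/\epsilon}W_t\,\rd t,
\end{equation}
the operators $J$ and $J^*$ are bounded on $\cG$ and on $\cG^*$, uniformly in small $\epsilon$, and tend strongly to $1$ on both spaces as $\epsilon\to0$. The same is true of $(1\pm\ri\epsilon L)^{-1}$. In particular $\cD$ is dense in $\cG$. We also have
\begin{equation}\label{eq:algebra}
Y_\eta J_\epsilon=J_\eta Y_\epsilon,\qquad Y_\eta^*J_\epsilon=-J_\eta^*Y_\epsilon,\qquad J+J^*=2J^*J
\end{equation}
on $\cH$, and by continuity on $\cG^*$. The second identity is the symmetry relation $\la AJ_\eta\varphi,J_\epsilon u\ra=\la J_\eta\varphi,AJ_\epsilon u\ra$, and the third is its special case $\eta=\epsilon$.

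Let $\cE$ be the space of $u\in\cG$ for which there is a vector in $\cG^*$, denoted by $Lu$, with $\la L\varphi,u\ra=\la\varphi,Lu\ra$ for all $\varphi\in\cD$. We give it the norm $\|u\|_++\|Lu\|_-$.

\begin{lemma}\label{lem:E}
The space $\cD$ is dense in $\cE$, and $L$ is symmetric on $\cE$. The operators $J$ and $Y$ preserve $\cE$, and $[L,Y]=JH'J$ on $\cE$.
\end{lemma}

\begin{proof}
Let $u\in\cE$ and $I=(1+\ri\eta L)^{-1}$. Then $Iu\in\cD$, and testing against $\varphi\in I^*\cG$ shows that $LIu=ILu$. Hence $Iu\to u$ in $\cE$ as $\eta\to0$. This proves density, and symmetry follows. By \eqref{eq:comm0},
\[
\la L\varphi,Ju\ra=\la\varphi,JLu+\epsilon JH'Ju\ra,\qquad\varphi,u\in\cD .
\]
This extends to $u\in\cE$ by density, which proves the remaining claims.
\end{proof}

\begin{lemma}\label{lem:virial}
If $u\in\cE$ and $Lu=J\xi$ with $\xi\in\cG^*$, then $\la u,H'u\ra=-2\Re\la u,Y\xi\ra$.
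\end{lemma}

\begin{proof}
For any $u\in\cE$ and small $\eta$, Lemma~\ref{lem:E} gives
\begin{equation}\label{eq:virialeta}
\la u,J_\eta H'J_\eta u\ra=\la Lu,Y_\eta u\ra-\la u,Y_\eta Lu\ra .
\end{equation}
If $Lu=J\xi$, the right-hand side equals $-\la J_\eta^*Y\xi,u\ra-\la u,J_\eta Y\xi\ra$ by \eqref{eq:algebra}. Let $\eta\to0$.
\end{proof}

\subsection{The Energy Error}

\begin{lemma}\label{lem:energy}
If $f$ is as in Condition~\ref{cond:mourre}, then $\la u,f^\perp(H)^2\la H\ra u\ra\leq C\|Lu\|_-\|u\|_+$ for $u\in\cD$.
\end{lemma}

\begin{proof}
Take $\sigma>0$ larger than the constant $c$ of Condition~\ref{cond:main}~(1), and put
\[
G(y)=(L-y-\ri\sigma)^{-1}=\ri\int_0^\infty\e^{\ri ty}\,\e^{-\sigma t}\e^{-\ri tL}\,\rd t,\qquad y\in\R .
\]
Plancherel's theorem in the Hilbert spaces $\cG$ and $\cG^*$ gives $\int\|G(y)\varphi\|_\pm^2\,\rd y\leq C\|\varphi\|_\pm^2$. Since $f^\perp$ vanishes near $\lambda$, we have $f^\perp(H)^2\la H\ra\leq CL\arctan(L/\sigma)$. By the spectral theorem,
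\[
\la Lu,\arctan(L/\sigma)u\ra=\frac\sigma2\int_\R\operatorname{sgn}(y)\,\la G(y)Lu,G(y)u\ra\,\rd y .
\]
The Cauchy-Schwarz inequality bounds the last integral by $C\|Lu\|_-\|u\|_+$.
\end{proof}

\section{Proofs of the Abstract Theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We state a lower and an upper bound for $H'$, deduce the theorem from them, and then prove the two bounds. No constant depends on $\epsilon$.

\begin{prop}\label{prop:lower}
Suppose Conditions~\ref{cond:main} and~\ref{cond:mourre}. There are $c,C>0$ and $e_1,\dots,e_n\in\cD(A)$ such that
\begin{equation}\label{eq:coercive}
c\|u\|_+^2\leq\la u,H'u\ra+C\|Lu\|_-^2+\sum_{i=1}^n|\la e_i,u\ra|^2,\qquad u\in\cE .
\end{equation}
\end{prop}

\begin{prop}\label{prop:upper}
Suppose Conditions~\ref{cond:main}. Let $\psi\in\cD$ with $L\psi=0$, and let $1\leq k\leq k_0$. Put $\psi_j=Y^j\psi\in\cE$ and $\mu=\max_{0\leq j<k}\|\psi_j\|_+$. Then
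\begin{align}
\|L\psi_k\|_-+\|LJ\psi_k\|_-&\leq C\mu,\label{eq:Lbound}\\
\la\psi_k,H'\psi_k\ra+2k\la J\psi_k,H'J\psi_k\ra&\leq C\mu\|\psi_k\|_+ .\label{eq:upper}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:virial} with $\xi=0$ gives $\la\psi,H'\psi\ra=0$. Hence $\|\psi\|_+\leq C\|\psi\|$ by \eqref{eq:coercive}.

Let $1\leq k\leq k_0$. We have $|\la e_i,\psi_k\ra|=|\la Ae_i,J\psi_{k-1}\ra|\leq\|Ae_i\|\mu$, and likewise $|\la e_i,J\psi_k\ra|\leq\|Ae_i\|\mu$. Add \eqref{eq:coercive} for $u=\psi_k$ to $2k$ times \eqref{eq:coercive} for $u=J\psi_k$. By Proposition~\ref{prop:upper},
\[
c\|\psi_k\|_+^2\leq C\mu\|\psi_k\|_++C\mu^2,
\]
so $\|\psi_k\|_+\leq C\mu$. By induction, $\|\psi_k\|_+\leq C\|\psi\|$ for all $k\leq k_0$.

Now let $\epsilon\to0$. Suppose inductively that $\varphi=(\ri A)^{k-1}\psi$ is defined. Then $J^k\varphi\to\varphi$, while $\ri AJ^k\varphi=\psi_k$ converges weakly in $\cG$ along a subsequence. The graph of $A$ is weakly closed. Hence $\varphi\in\cD(A)$, $A\varphi\in\cG$ and $\|A\varphi\|_+\leq C\|\psi\|$.
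\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:E} we may take $u\in\cD$. Since $K_0$ is compact and $\cD(A)$ is dense, $K_0\leq c_0/2+\sum_i|e_i\ra\la e_i|$ for finitely many $e_i\in\cD(A)$. So \eqref{eq:Mourre} with Lemma~\ref{lem:energy}, and \eqref{eq:Nbound}, give respectively
\begin{align*}
\tfrac{c_0}2\|u\|^2&\leq\la u,H'u\ra+C\|Lu\|_-\|u\|_++\textstyle\sum_i|\la e_i,u\ra|^2,\\
\|u\|_+^2&\leq C_2\la u,H'u\ra+C\|Lu\|_-\|u\|_++C\|u\|^2 .
\end{align*}
Add to the second inequality a multiple of the first, large enough to absorb $C\|u\|^2$ and to make the coefficient of $\la u,H'u\ra$ positive. Young's inequality then gives \eqref{eq:coercive}, after rescaling the $e_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Since $L\psi=0$ and $J$ commutes with $Y$, Lemma~\ref{lem:E} gives
\[
L\psi_k=[L,Y^k]\psi=J\xi,\qquad\xi=\sum_{j=0}^{k-1}Y^jH'J\psi_{k-1-j} .
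\]
By \eqref{eq:commj} we have $YH^{(i)}=H^{(i)}Y-JH^{(i+1)}J$. Iterating,
\begin{equation}\label{eq:Leibniz}
Y^jH'J\psi_\ell=\sum_{i=0}^j(-1)^i\binom jiJ^iH^{(i+1)}J^{i+1}\psi_{j+\ell-i},\qquad j\leq k_0 .
\end{equation}
The terms of $\xi$ have $j+\ell=k-1$, so $\|\xi\|_-\leq C\mu$. Moreover
\begin{equation}\label{eq:small}
\epsilon\|\psi_k\|_+=\|(J-1)\psi_{k-1}\|_+\leq C\mu .
\end{equation}
As $LJ\psi_k=J^2\xi+\epsilon JH'J\psi_k$, this proves \eqref{eq:Lbound}.

The $k$ terms of $Y\xi$ have $j+\ell=k$, and only the summand $i=0$ in \eqref{eq:Leibniz} contains $\psi_k$. Thus $\|Y\xi-kH'J\psi_k\|_-\leq C\mu$, and Lemma~\ref{lem:virial} yields
\begin{equation}\label{eq:almost}
\la\psi_k,H'\psi_k\ra+k\la\psi_k,(H'J+J^*H')\psi_k\ra\leq C\mu\|\psi_k\|_+ .
\end{equation}
Finally, $[H',J]=O(\epsilon)$ in $\cB(\cG,\cG^*)$, so by \eqref{eq:algebra}
\[
H'J+J^*H'=(J+J^*)H'+O(\epsilon)=2J^*JH'+O(\epsilon)=2J^*H'J+O(\epsilon).
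\]
Insert this in \eqref{eq:almost} and use \eqref{eq:small} to obtain \eqref{eq:upper}.
\end{proof}

\begin{remark}\label{rem:constants}
Condition~\ref{cond:mourre} enters only through \eqref{eq:coercive}. The constant in Theorem~\ref{thm:main} depends only on the constants and vectors in \eqref{eq:coercive}, on $k_0$, on the bounds for $W_t$ and $W_t^*$ on $\cG$, and on upper bounds for the norms of the $H^{(j)}$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:FMS}}

\begin{proof}[Proof of {\rm(1)}]
Put $I_n=(1+N/n)^{-1}$ and $N_n=NI_n$. For $T\in\{H,A\}$, \eqref{eq:C1} gives $[N_n,T]=I_n[N,T]^0I_n$. Hence, uniformly in $n$,
\[
\pm\ri[N_n,H]\leq cN_n,\qquad\|[N_n,A]u\|\leq c\|N_nu\| .
\]
Apply Gronwall's inequality to $\|N_n^{1/2}\e^{\ri tH}u\|^2$ and to $\|N_n\e^{\ri tA}u\|^2$, and let $n\to\infty$. It follows that $\e^{\ri tH}$ is bounded on $\cG$ and $\e^{\ri tA}$ is bounded on $\cD(N)$, with norms at most $\e^{c|t|}$. Interpolation gives Condition~\ref{cond:main}~(1).

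For $j\leq k_0$ the operator $H^{(j)}$ is symmetric and $N$-bounded, so it lies in $\cB(\cG,\cG^*)$ by interpolation. Condition~\ref{cond:FMS}~(3) with $z=-\ri/\epsilon$ is \eqref{eq:comm0}. By \eqref{eq:Laplace}, $J$ and $J^*$ map $\cD(N)$ into $\cD(A)\cap\cD(N)$ for small $\epsilon$. Condition~\ref{cond:FMS}~(4) therefore gives
\[
JH^{(j+1)}J=JH^{(j)}Y-YH^{(j)}J=\epsilon^{-1}[H^{(j)},J]
\]
as forms on $\cD(N)$, and by continuity on $\cG$. This is \eqref{eq:commj}.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
As in \cite[Subsection~4.2]{FMS1}, we apply the virial identity to an approximation of $N^{1/2}\psi$. The bounded operators $S_n=\pi^{-1}\int_0^nt^{-1/2}N(N+t)^{-1}\rd t$ increase to $N^{1/2}$. For $T\in\{H,A\}$, \eqref{eq:C1} shows that they preserve $\cD(T)$ and that
\[
[S_n,T]=\frac1\pi\int_0^nt^{1/2}(N+t)^{-1}[N,T]^0(N+t)^{-1}\,\rd t .
\]
Fix $s\in(0,\frac12)$ with $s\geq\frac12-\kappa$. Then $N^{-s}[N,T]^0N^{s-1}$ is bounded, by assumption if $T=H$ and by interpolation if $T=A$. The Cauchy-Schwarz inequality and the spectral theorem give
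\begin{align*}
|\la\varphi,[S_n,T]u\ra|^2&\leq C\int_0^\infty t^{1-2s}\|N^s(N+t)^{-1}\varphi\|^2\rd t\int_0^\infty t^{2s}\|N^{1-s}(N+t)^{-1}u\|^2\rd t\\
&=C'\|\varphi\|^2\|u\|_+^2 .
\end{align*}
Let $u_n=S_n\psi\in\cD\cap\cD(A)$. Since $\psi,A\psi\in\cG$ by Theorem~\ref{thm:main}, the sequences $u_n$, $Lu_n$ and $Au_n$ are bounded in $\cH$. In particular $N^{1/2}\psi=\lim u_n$ lies in $\cD(A)$. Letting $\eta\to0$ in \eqref{eq:virialeta} gives $\la u_n,H'u_n\ra\leq2\|Lu_n\|\|Au_n\|$. So $\|u_n\|_+$ is bounded by \eqref{eq:coercive}, and $\psi\in\cD(N)$ by monotone convergence.
\end{proof}

\section{Massless Pauli-Fierz Models}\label{sec:PF}

\subsection{The Model and the Result}

Let $K\geq0$ be a self-adjoint operator with compact resolvent on a Hilbert space $\cK$, and let $\gh=L^2(\R_+)\otimes L^2(S^{\nu-1})$. On $\cH=\cK\otimes\Gamma(\gh)$ put
\[
H_0=K+\dG(\omega),\qquad H_v=H_0+\phi(v),
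\]
and define $A_\delta=\dG(a_\delta)$ by \eqref{eq:adelta}. Fix $0\leq\tau<\frac12$. For form factors $g,v\colon\cD(K^\tau)\to\cK\otimes\gh$ set
\begin{align*}
\|g\|_\tau&=\|g(K+1)^{-\tau}\|+\|(K+1)^{-\tau}g\|,\\
\|v\|_\PF&=\|(1+\omega^{-3/2}d)v\|_\tau+\|(1+\omega^{-1/2})d\,\partial_\omega v\|_\tau+\|\partial_\omega^2v\,(K+1)^{-1/2}\| .
\end{align*}

\begin{thm}\label{thm:PF}
Let $\|v_0\|_\PF<\infty$ and $E_0\in\R$. For every sufficiently small $\delta>0$ there are $\gamma,C>0$ with the following property. If $\|v-v_0\|_\PF\leq\gamma$ and $H_v\psi=E\psi$ with $E\leq E_0$, then $\psi$ belongs to the domains of $\cN^{1/2}A_\delta$, $A_\delta\cN^{1/2}$ and $\cN$, and \eqref{eq:mainbound} holds.
\end{thm}

This contains \cite[Theorem~5.2]{FMS1}. Hypotheses (I1)--(I3) of that paper imply $\|v\|_\PF<\infty$, and its hypothesis (I4) on $Kv-vK$ is not needed here. The norm used there to measure $v-v_0$ has $(K+1)^{-1/2}$ to the left of $\partial^2_\omega v$. Our proof allows either placement, because the size of this term enters only through \eqref{eq:formbound} below.

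We abbreviate
\[
m=m_\delta,\qquad b=\ri a_\delta=-m\partial_\omega-\tfrac12m',\qquad M=\dG(m),\qquad R=-\phi(bv).
\]
Note that $m\geq1$, and that $m$ is bounded together with its derivatives. We use three results of \cite{GGM2}, in which $\|v\|_\PF<\infty$.
\begin{itemize}
\item[{\bf(F1)}] \cite[Propositions~4.1 and~4.6]{GGM2}. If $\|(1+\omega^{-1/2})g\|_\tau<\infty$, then $\phi(g)$ is $H_0$-bounded with relative bound zero, and $\|\phi(g)(H_0+1)^{-1}\|\leq C\|(1+\omega^{-1/2})g\|_\tau$.
\item[{\bf(F2)}] \cite[Proposition~6.5]{GGM2}. Every eigenvector of $H_v$ lies in $\cD(\cN^{1/2})$.
\item[{\bf(F3)}] \cite[Theorem~7.12]{GGM2}. Given $v$ and $E_0$, there is $\delta_0>0$ such that for all $\delta\leq\delta_0$ and $\lambda\leq E_0$
\[
M+f(H_v)Rf(H_v)\geq\tfrac12-Cf^\perp(H_v)^2-K_0\quad\text{on }\cD(\cN^{1/2}),
\]
for some $C$, some compact $K_0$, and some $f\in C_c^\infty(\R;[0,1])$ equal to $1$ near $\lambda$.
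\end{itemize}
Fact (F1) applies to $g=v$, $\ri v$ and $bv$, with a bound $C\|v\|_\PF$. In particular $H_v$ is self-adjoint on $\cD(H_0)$, the form $H_v+c$ is comparable to $H_0+1$ for large $c$, and $\pm\phi(g)\leq C(H_0+1)$ for these $g$.

\subsection{Application to the Nelson Model}

In the setting of Subsection~\ref{subsec:Nelson} we may add a constant to $K$ so that $K\geq c(-\Delta+\la x\ra^{2\alpha})$ with $c>0$. Thus $K$ has compact resolvent. By operator monotonicity of fractional powers, $\la x\ra^2(K+1)^{-\tau}$ is bounded for $\tau=1/\alpha<\frac12$. For $j\leq2$ we have the pointwise bound
\[
|\partial_\omega^jv_\rho|\leq C\la x\ra^2\sum_{i\leq j}|\tilde\rho^{(i)}(\omega)| .
\]
Comparing weights gives $\|v_\rho\|_\PF\leq C\|\rho\|_\Nel$. Since $v_\rho$ is linear in $\rho$, Theorem~\ref{thm:Nelson} follows from Theorem~\ref{thm:PF}.

\subsection{Verification of the Abstract Conditions}\label{subsec:check}

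Let $\|v\|_\PF<\infty$. We take $k_0=1$, $H=H_v$, $A=A_\delta$ and
\[
N=H_0+\cN+1,\qquad H'=M+R,\qquad H^{(2)}=\dG(mm')+\phi(b^2v).
\]
For $\zeta\in\cD(K^{1/2})$, the vector-valued function $v\zeta$ is of class $H^2$ in $\omega$. It vanishes at $\omega=0$ together with its derivative, because both remain square integrable after multiplication by $\omega^{-1/2}$. Hence $v\zeta\in\cD(b^2)$, and $b^2v(K+1)^{-1/2}$ is bounded. From $\la\varphi,a^*(g)u\ra=\sum_n\sqrt{n+1}\,\la\varphi^{(n+1)},(g\otimes1)u^{(n)}\ra$ we get
\begin{equation}\label{eq:formbound}
|\la\varphi,a^*(g)u\ra|\leq\min\big\{\|g(K+1)^{-1/2}\|,\|(K+1)^{-1/2}g\|\big\}\,\|\varphi\|_+\|u\|_+ .
\end{equation}
So $H$, $H'$ and $H^{(2)}$ belong to $\cB(\cG,\cG^*)$, and are Lipschitz functions of $v$ with values in that space. In particular $\cE=\cG$.

\medskip
\noindent\emph{Condition~\ref{cond:main}~(1).}
Let $\Phi_t$ be the flow on $\R_+$ of $\dot\omega=m(\omega)$. Then $W_t=\Gamma(w_t)$, where $w_t=\e^{tb}$ is the isometry whose adjoint is $w_t^*\varphi=(\partial_\omega\Phi_t)^{1/2}\varphi\circ\Phi_t$. For functions $h$ of $\omega$ and form factors $g$ we have
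\begin{equation}\label{eq:intertwine}
\begin{gathered}
\dG(h)W_t=W_t\,\dG(h\circ\Phi_t),\\
W_ta^*(g)=a^*(w_tg)W_t,\qquad a(g)W_t=W_ta(w_t^*g).
\end{gathered}
\end{equation}
Thus $NW_t=W_tN_t$, where $N_t=K+\dG(\Phi_t)+\cN+1$ satisfies $N\leq N_t\leq(1+t\sup m)N$. It follows that
\[
\|W_tu\|_+^2\leq(1+t\sup m)\|u\|_+^2,\qquad\|W_t^*u\|_+\leq\|N_t^{1/2}W_t^*u\|\leq\|u\|_+ .
\]
Next put $I_n=(1+\cN/n)^{-1}$ and $\cN_n=\cN I_n$. These operators commute with $H_0$, and
\begin{equation}\label{eq:NH}
\ri[\cN_n,H]=I_n\phi(\ri v)I_n\quad\text{on }\cD(H_0).
\end{equation}
Hence $\pm\ri[\cN_n,H]\leq C(H+c)$ uniformly in $n$, and integration gives
\[
\e^{-\ri tH}\cN_n\e^{\ri tH}\leq\cN_n+C|t|(H+c).
\]
Let $n\to\infty$. Since $N$ is comparable to $H+c+\cN$ as a form, we obtain $\|\e^{\ri tH}u\|_+^2\leq C(1+|t|)\|u\|_+^2$.

\medskip
\noindent\emph{Condition~\ref{cond:main}~(2).}
Let $h\in\{\omega,m\}$ and $g\in\{v,bv\}$. We have $\partial_s(h\circ\Phi_s)=(mh')\circ\Phi_s$ and, strongly on $\cD(K^{1/2})$, $\partial_sw_sg=w_sbg$ and $\partial_sw_s^*g=-w_s^*bg$. The last formula holds because $b^*\supseteq-b$. By \eqref{eq:intertwine}, as forms on $\cG$,
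\begin{align*}
[\dG(h),W_t]&=W_t\,\dG(h\circ\Phi_t-h)=\int_0^tW_{t-s}\,\dG(mh')W_s\,\rd s,\\
[a^*(g),W_t]&=a^*(g-w_tg)W_t=-\int_0^tW_{t-s}\,a^*(bg)W_s\,\rd s,\\
[a(g),W_t]&=W_t\,a(w_t^*g-g)=-\int_0^tW_{t-s}\,a(bg)W_s\,\rd s .
\end{align*}
Also $[K,W_t]=0$. Therefore $[H^{(j)},W_t]=\int_0^tW_{t-s}H^{(j+1)}W_s\,\rd s$ for $j=0,1$, where $H^{(0)}=H$. Taking the Laplace transform \eqref{eq:Laplace} gives \eqref{eq:comm0} and \eqref{eq:commj}.

\medskip
\noindent\emph{Condition~\ref{cond:mourre}.}
We need this only for $v=v_0$. Let $\delta\leq\delta_0$ and $\lambda\leq E_0$ be as in (F3). Since $\cN\leq M=H'-R$ and $H_0+1-R\leq C(H+c)$, the bound \eqref{eq:Nbound} holds. Write $f=f(H)$. As $Rf$ is bounded and $R\geq-C\la H\ra$,
\[
R-fRf=2\Re(f^\perp Rf)+f^\perp Rf^\perp\geq-\tfrac14-C(f^\perp)^2\la H\ra .
\]
Adding this to (F3) gives \eqref{eq:Mourre} with $c_0=\frac14$.

\subsection{Proof of Theorem~\ref{thm:PF}}

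Fix $\delta\leq\delta_0$, with $\delta_0$ given by (F3) for $v_0$ and $E_0$. If $\gamma$ is small, (F1) gives $\|\phi(v)u\|\leq\frac12\|H_0u\|+C\|u\|$ uniformly for $\|v-v_0\|_\PF\leq\gamma$. The operators $H_v$ then have a common lower bound $E_-$, and the eigenvectors in the theorem obey
\begin{equation}\label{eq:H0psi}
\|(H_0+1)\psi\|\leq C\|\psi\| .
\end{equation}
By (F2) they lie in $\cG$.

\medskip
\noindent{\bf Step I:} \emph{The bound on $A\psi$.}
For each $\lambda\in[E_-,E_0]$, Proposition~\ref{prop:lower} gives \eqref{eq:coercive} on $\cG$ for $v=v_0$. Replacing $(v_0,\lambda)$ by $(v,E)$ changes $L$ and $H'$ by at most $C\|v-v_0\|_\PF+|E-\lambda|$ in $\cB(\cG,\cG^*)$. So \eqref{eq:coercive} persists in a neighborhood of $(v_0,\lambda)$, with constants $c/2$ and $2C$ and the same vectors $e_i$. After decreasing $\gamma$, finitely many of these neighborhoods cover all pairs $(v,E)$ under consideration. Theorem~\ref{thm:main} and Remark~\ref{rem:constants} now give $\psi\in\cD(A)$ and, uniformly,
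\[
\|\cN^{1/2}A\psi\|\leq\|A\psi\|_+\leq C\|\psi\| .
\]
The operator $A$ is closed and is reduced by the $n$-boson sectors. Hence $\cN^{1/2}\psi\in\cD(A)$ and $A\cN^{1/2}\psi=\cN^{1/2}A\psi$.

\medskip
\noindent{\bf Step II:} \emph{The bound on $\cN\psi$.}
Pair the identity $(H-E)Y\psi=JH'J\psi$ with $\cN_n\psi\in\cD$ and let $\epsilon\to0$. This gives $\la\cN_n\psi,H'\psi\ra=\la[H,\cN_n]\psi,\ri A\psi\ra$. Since $M=H'-R$ commutes with $\cN_n$ and $M\geq\cN_n$,
\[
\|\cN_n\psi\|^2\leq\la\cN_n\psi,M\psi\ra\leq\|[H,\cN_n]\psi\|\,\|A\psi\|+\|\cN_n\psi\|\,\|R\psi\| .
\]
By (F1), \eqref{eq:NH} and \eqref{eq:H0psi}, both $\|[H,\cN_n]\psi\|$ and $\|R\psi\|$ are at most $C\|\psi\|$. Thus $\|\cN_n\psi\|\leq C\|\psi\|$, uniformly in $n$, $v$ and $E$. Letting $n\to\infty$ completes the proof. \qed

\end{document}
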